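# The coalescent tree of a branching process with age and density dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study branching processes whose birth and death rates depend on an individual's age, up to a finite horizon, and on the state of the population. The dependence on past and present population size is arbitrary, so the population may grow, decline, settle or oscillate. We prove that while the population is large, the coalescent tree of a sample is Kingman's coalescent run on an explicit clock. The clock is computed from reproductive values along the realised trajectory. If the population descends from one founder, the lineages left over by this clock are related as in a supercritical Crump–Mode–Jagers process. This gives the coalescent tree before, at and after carrying capacity, answering two questions of Cheek for this class of models.

## 1. Introduction

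The ancestry of a sample looks very different in two classical settings. In a population of constant size it is Kingman's coalescent [1]. In a supercritical branching process its branch points lie close to the founder [2]. Many populations pass through both settings, growing from one individual until competition holds them back.

Cheek [3] showed that the second tree persists under density dependence, for a Markov branching process sampled while its growth is superlinear. He asked what happens after a carrying capacity is reached. He also asked what happens when rates depend on age, as in the models of Jagers and Klebaner [4, 5].

For populations without age and near a stable equilibrium, the first question was answered by André, Foutel-Rodier and Schertzer [6] and by Garrett and Nava Trejo [7], following forward-in-time results of Forien [8]. Less is known for structured populations. Sagitov and Jagers [9] obtained Kingman's coalescent in discrete time with age classes of fixed sizes. Forien, Schertzer, Talyigás and Tourniaire [10] obtained Wright–Fisher limits for diffusion models with finitely many classes, again near a stable equilibrium. We know of no published limit theorem for the coalescent tree of a branching process with both continuous age and density dependence.

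The combination presents two obstacles. Individuals of different ages are not exchangeable, so the lookdown construction of [11] does not apply. Also, an individual's value as an ancestor depends on future densities, which are random and need not settle.

In this paper we determine the tree without assuming an equilibrium, a deterministic limit, or any continuity of the rates in the population size. Our first result says that the tree is a time-changed Kingman coalescent during any period in which the population is large, and it gives the time change. Our second result joins this coalescent to the branching tree near the founder.

The proof cuts the population at integer times and forgets how the pieces were joined. The joins are then independent Gibbs-distributed matchings. Conditioning to make ancestry Markov is also used in [12], for discrete generations of fixed size. Our matchings have no tractable marginals, and we control them by the switching method from random graph theory [13].

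Section 2 defines the model and Section 3 states the results. Section 4 introduces the matchings and Section 5 estimates them. Section 6 obtains Kingman's coalescent, Section 7 identifies its clock, and Section 8 attaches the founder.

## 2. An age- and density-dependent branching process

### 2.1 Reproduction rates

An event has a type $e=(j,d)\neq(0,0)$, with $j\in\{0,1,\dots\}$ and $d\in\{0,1\}$. The individual concerned gives birth to $j$ newborns, and dies if $d=1$. Thus births during life and splitting at death are both allowed.

Ages beyond some finite horizon are treated as equal. We take this horizon as the unit of time and write $a_x(t)$ for the minimum of $1$ and the age of individual $x$. We call $x$ *old* if $a_x(t)=1$. The age structure is $\nu(t)=\sum_x\delta_{a_x(t)}$, summed over living individuals. Its total mass is the population size $N(t)$.

The *census* is the list of times and types of all events. It does not say which individuals were involved. A random element $\xi$, known at time $0$, contains the initial ages and any external environment. An individual of age $a$ undergoes an event of type $e$ at rate
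$$\lambda_e(t,a)=\Lambda_e\big(t,a,\nu(t-),\text{census before }t,\xi\big),$$
where $\Lambda_e$ is measurable. The following assumptions hold for all values of the arguments, with some constant $K\ge1$.

**Assumption 2.1.** Litters have finite variance: $\lambda_e\le\bar\lambda_e$ for constants satisfying $\sum_e(1+j^2)\bar\lambda_e<\infty$. We write $\bar\lambda=\sum_e\bar\lambda_e$.

**Assumption 2.2.** There is a nondecreasing $g:[0,1]\to\mathbb R$ such that, for $a\le a'$,
$$|\lambda_e(t,a')-\lambda_e(t,a)|\le\bar\lambda_e\big(g(a')-g(a)\big),\qquad \lambda_e(t,a)\le K\lambda_e(t,1).$$

**Assumption 2.3.** Changing the age of one individual in $\nu$ multiplies $\Lambda_e$ by at most $1+K/N$, where $N$ is the mass of $\nu$.

Assumption 2.2 asks for bounded variation in age, and that whatever can happen at some age can still happen to the old. Rates may vanish at young ages. Assumption 2.3 is automatic if $\nu$ enters only through $N$. Nothing is assumed about how the rates depend on $t$, the census or $\xi$.

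### 2.2 Genealogical structure

Give each individual independent Poisson processes of *potential events*, with rate $\bar\lambda_e$ for type $e$ and with uniform marks. A potential event of a living individual takes place if its mark is at most $\lambda_e/\bar\lambda_e$. Let $\mathcal F_t$ be the history up to time $t$. We count an individual among its own ancestors and descendants.

The *dominating family* of an individual alive at time $s$ is obtained by performing all potential births after $s$ and no deaths. It is a pure birth process with finite second moments, so there is no explosion. Given $\mathcal F_s$, these families are independent and identically distributed.

### 2.3 Sampling time and founder

Let $\mathcal C$ be the sigma-algebra generated by $\xi$ and the whole census. The sampling time $T$ is any finite $\mathcal C$-measurable time.

Our second result concerns a sequence of models indexed by $\kappa$. Each starts from one newborn and satisfies Assumptions 2.1–2.3 with the same constants. Only that result uses the next two assumptions.

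**Assumption 2.4.** There are *intrinsic rates* $\lambda_e^\infty(a)$, satisfying Assumptions 2.1 and 2.2, under which the mean number of children exceeds one. For each $t$, the law of the population's history on $[0,t]$ converges in total variation, as $\kappa\to\infty$, to its law under the intrinsic rates.

**Assumption 2.5.** We have $T_\kappa\to\infty$ in probability. The variables $I\{N_\kappa(T_\kappa)>0\}\int_0^{T_\kappa}dt/N_\kappa(t)$ are tight. An established population does not collapse: for every $n$,
$$\lim_{s\to\infty}\limsup_{\kappa\to\infty}\mathbb P\Big[N_\kappa(s)>0,\ \min_{[s,T_\kappa]}N_\kappa<n\Big]=0 .$$

Corollary 3.4 verifies these assumptions for models with a carrying capacity.

### 2.4 Examples

Let $h,\mu\ge0$ be functions of bounded variation on $[0,1]$, positive at $1$. In each example, type $(0,1)$ has rate $\mu(a)$.

**Example 2.6.** Dividing cells: type $(2,1)$ has rate $h(a)\phi(N/\kappa)$, with $\phi\ge0$ bounded and measurable. A minimum cycle time corresponds to $h$ vanishing near $0$.

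**Example 2.7.** Age-dependent competition: type $(1,0)$ has rate $h(a)/(1+\kappa^{-1}\int w\,d\nu)$, with $w$ bounded above and away from zero.

**Example 2.8.** An endemic infection, with age meaning time since infection: type $(1,0)$ has rate $h(a)(1-N/\kappa)_+$.

**Example 2.9.** Delayed regulation: type $(1,0)$ has rate $h(a)e^{-N(t-D)/\kappa}$. A bounded seasonal or random factor may be included through $\xi$.

## 3. Coalescent tree

Fix $m\ge2$. On $\{N(T)\ge m\}$, sample $m$ individuals uniformly without replacement at time $T$. For $t\le T$, let $\pi(t)$ be the partition of $\{1,\dots,m\}$ which groups individuals having the same ancestor at time $t$. Let $\mathcal K$ be Kingman's coalescent on $\{1,\dots,m\}$, started from singletons, with rate $1$ per pair. It is independent of everything else.

### 3.1 Exponential growth

Under the intrinsic rates the population is a Crump–Mode–Jagers process, whose size we denote by $N_\infty(t)$.

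**Theorem 3.1** (Nerman [14]; see also [15]). *Consider a Crump–Mode–Jagers process with nonlattice reproduction, Malthusian parameter $\alpha>0$ and finite mean age at childbearing. Let $X$ be the sum of $e^{-\alpha t}$ over the birth times $t$ of the founder's children, and suppose $\mathbb E[X\log^+X]<\infty$. Then $e^{-\alpha t}N_\infty(t)$ converges in $L^1$ to a limit $W$, which is almost surely positive on survival.*

The hypotheses hold here, since the mean reproduction measure has a bounded density and $X$ is square integrable. Lemma 8.1 shows that the number of descendants at time $t$ of an individual $x$ alive at time $s$, multiplied by $e^{-\alpha t}$, has a limit $W_x(s)$.

On $\{W>0\}$, draw $m$ independent lines of descent, each passing through $x$ at time $s$ with probability $W_x(s)/W$. Let $\pi_\infty(s)$ group the lines which coincide at time $s$. For Markov rates this is the tree of [2, 3]. Coalescence in the Bellman–Harris case was studied in [16].

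### 3.2 Large populations

Freeze the realised functions $\lambda_e(r,\cdot)$, and regard them as the rates of a time-inhomogeneous branching process without interaction. Let $u_s^t(a)$ be the mean number of descendants at time $t$, in that process, of an individual aged $a$ at time $s$. This is a reproductive value. For a function $u$ of age, put
$$\Gamma_eu(a)=j(j-1)u(0)^2+2j(1-d)u(0)u(a).$$
The two terms count pairs of siblings and mother–child pairs. Define the coalescence rate and the clock by
$$\chi^t(s)=\frac{\sum_x\sum_e\lambda_e(s,a_x(s))\,\Gamma_eu_s^t(a_x(s))}{\big(\sum_xu_s^t(a_x(s))\big)^2},\qquad \Theta(s)=\int_s^T\chi^T(r)\,dr. \tag{1}$$

**Theorem 3.2.** *Fix $m$, $p$, $M$ and the constants in Assumptions 2.1–2.3. There is a function $\varepsilon(n)$, tending to $0$ as $n\to\infty$, for which the following holds in every model satisfying those assumptions. Let $S$ be a stopping time for the filtration generated by $\xi$ and the census. Let $S\le t_p\le\dots\le t_1\le T$ be $\mathcal C$-measurable times, and put*
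$$\Omega=\Big\{\min_{[S,T]}N\ge n,\ \int_S^T\frac{dt}{N(t)}\le M\Big\}.$$
*Then for all partitions $\gamma_1,\dots,\gamma_p$,*
$$\mathbb E\Big[\,\big|\mathbb P[\pi(t_i)=\gamma_i\ \forall i\mid\mathcal C]-\mathbb P[\mathcal K(\Theta(t_i))=\gamma_i\ \forall i\mid\mathcal C]\big|\,;\ \Omega\Big]\le\varepsilon(n).$$

The theorem makes no hypothesis on the population's dynamics. It covers supercritical, critical and subcritical phases alike, for as long as the population is large.

Formula (1) contains several familiar expressions. Without age dependence it gives Volz's rate [17] for Example 2.8, namely $2h(1-N/\kappa)/N$. With stationary rates, a stationary age structure and a distant horizon, it reduces to $v/(bG^2)$. Here $b$ is the number of births per unit time, $G$ is the generation time and $v$ is the variance of lifetime offspring number. This is the haploid Felsenstein–Hill formula [18, 19].

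### 3.3 From the founder to carrying capacity

Under Assumptions 2.4 and 2.5, choose integers $\zeta_\kappa\to\infty$ so slowly that $\mathbb P[T_\kappa\ge\zeta_\kappa]\to1$ and that model $\kappa$ can be coupled to agree with the intrinsic process on $[0,\zeta_\kappa]$ with probability tending to one. Fix such couplings. The symmetric difference of $\{N_\kappa(T_\kappa)\ge m\}$ and $\{W>0\}$ then has vanishing probability, and we call either event *survival*.

Write $\theta_\kappa=\Theta_\kappa(\zeta_\kappa)$. For a partition $\gamma$ with blocks ordered by their least elements, let $\gamma\star\pi_\infty(s)$ be obtained by merging the $i$th and $j$th blocks whenever $i$ and $j$ are grouped in $\pi_\infty(s)$.

**Theorem 3.3.** *Suppose that Assumptions 2.1–2.5 hold. Fix $s_1,\dots,s_q\ge0$, and let $t_1,\dots,t_p\in[\zeta_\kappa,T_\kappa]$ be $\mathcal C$-measurable times. Conditionally on survival, the total variation distance between the laws of*
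$$\big((\pi_\kappa(t_i))_i,\ (\pi_\kappa(s_j))_j\big)\quad\text{and}\quad\big((\mathcal K(\Theta_\kappa(t_i)))_i,\ (\mathcal K(\theta_\kappa)\star\pi_\infty(s_j))_j\big)$$
*tends to zero. In particular, conditionally on survival:*

1. *$\pi_\kappa\to\pi_\infty$ in finite dimensional distributions if and only if $\theta_\kappa\to0$ in probability.*
2. *If $\theta_\kappa$ converges in probability to a constant $\theta$, then $\pi_\kappa\to\mathcal K(\theta)\star\pi_\infty$ in finite dimensional distributions, with $\mathcal K$ and $\pi_\infty$ independent.*

**Corollary 3.4.** *Suppose that Assumptions 2.1–2.3 hold, that $\lambda^\infty$ are supercritical intrinsic rates, and that*
$$|\lambda_e^\kappa(t,a)-\lambda_e^\infty(a)|\le\bar\lambda_e\,\omega(N_\kappa(t-)/\kappa),$$
*where $\omega$ is nondecreasing and $\omega(0+)=0$. Let $T_\kappa\to\infty$ in probability with $T_\kappa/\kappa$ tight. Then Theorem 3.3 applies. If $T_\kappa/\kappa\to0$ in probability, the limiting tree is $\pi_\infty$.*

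The corollary asks nothing further of the rates at high density. It covers Examples 2.6–2.8 when they are supercritical at low density and $\phi$ is continuous at $0$.

**Remark 3.5.** Lemma 7.1 gives $\chi^T\le C/N$. Suppose that the old undergo events leaving at least two individuals at a rate bounded below. Then also $\chi^T\ge c/N$ on $[\zeta_\kappa,T_\kappa]$ with high probability on survival, because the proof of Lemma 4.2 shows that a positive fraction of the population is old. The criterion in part 1 becomes $\int_{\zeta_\kappa}^{T_\kappa}dt/N_\kappa(t)\to0$. This is the age-dependent counterpart of Cheek's superlinear growth.

Some cases remain outside our results. We do not treat rates which depend on age indefinitely, a sterile old age, or litters of infinite variance. Assumption 2.1 is also slightly stronger than the bounded second moment in [3], and our sampling time may not depend on the genealogy.

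## 4. Cutting the population

Sections 4–7 prove Theorem 3.2. Restarting at $S$, with the earlier history added to $\xi$, gives a model with the same constants and a larger $\mathcal C$. We may therefore take $S=0$.

Positive constants $c,C$ depend only on $m$, $p$ and the constants in the assumptions. We fix an integer $L\ge2$, which will eventually be large. The symbol $o(1)$ refers to $n\to\infty$ with $L$ and $M$ fixed, uniformly over models. Write $N_k=N(k)$ and $k_T=\lfloor T\rfloor$.

Call $(k,k+1]$ *window* $k$. Each individual alive at time $k$ is the *root* of a *segment*. This is its family tree during window $k$, with the times and types of events but without the root's name or age. Number the $N_k$ segments in uniformly random order. The individuals alive at time $k+1$ are the *leaves* of these segments, and we name each leaf by its position in its segment.

Let $\sigma_k$ be the bijection sending each segment of window $k$ to its root. The root is a leaf of window $k-1$, or an initial individual if $k=0$. Let $\mathcal H$ be generated by $\xi$ and all the numbered segments. It contains $\mathcal C$. It also determines all ages at integer times, since a leaf was either born during its window or is old.

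**Lemma 4.1.** *Given $\mathcal H$, the matchings $\sigma_k$ are independent. The law of $\sigma_k$ is proportional to*
$$w_k(\sigma)=\prod_{(t,x,e)}\lambda_e(t,a_x(t-))\ \exp\Big(-\int_k^{k+1}\sum_x\sum_e\lambda_e(t,a_x(t))\,dt\Big),$$
*where the product is over the events of window $k$, and ages and rates are computed with the roots assigned by $\sigma$.*

*Proof.* Given $\xi$, the segments and matchings of windows $0,\dots,l$ have joint density $\prod_{k\le l}w_k(\sigma_k)/N_k!$. The factor $w_k$ involves $\xi$, the census, the ages at time $k$, the segments of window $k$, and $\sigma_k$. None of these depends on another matching. This proves the claim given the segments up to window $l$. Let $l\to\infty$. ∎

Next we exclude atypical windows. A segment is *empty* if it has no events. Let $Z_f$ be the number of individuals appearing in segment $f$, and let $V(f)=K^i$, where $i$ is the number of events of its root.

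Let $\bar Z$ be the size of a dominating family after unit time, and $\bar\imath$ the number of potential events of its root. The variable $\bar\imath$ is Poisson, and given $\bar\imath$, $\bar Z-1$ is a sum of $\bar\imath$ i.i.d. square integrable terms. Hence $\bar ZK^{2\bar\imath}$ is square integrable. Put
$$c_0=\tfrac12e^{-2\bar\lambda},\qquad C_0=2\,\mathbb E[\bar ZK^{2\bar\imath}].$$

Let $G_{k+1}$ be the event that at least $c_0N_k$ empty segments of window $k+1$ have old roots. Window $k$ is *regular* if:

- (R1) at least $c_0N_k$ of its segments are empty;
- (R2) its segments satisfy $\sum_fZ_fV(f)^2\le C_0N_k$;
- (R3) $\mathbb P[G_{k+1}^c\mid\mathcal H]\le N_k^{-m}$.

Regularity is $\mathcal H$-measurable. In a regular window the population size stays in $[c_0N_k,C_0N_k]$, and there are at most $2C_0N_k$ events. With $f$ ranging over window $k$, set
$$b_k=\frac{\sum_fZ_f^2}{N_k^2},\qquad \beta_k=\frac{\max_fZ_f}{N_k},\qquad B=\sum_{k\le k_T}b_k,\qquad\beta=\max_{k\le k_T}\beta_k .$$
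In a regular window $b_k\le C_0\beta_k$.

Let $M'=C_0M+1$, and let $\tau$ be the first $k$ for which $N_k<n$ or $\sum_{l\le k}1/N_l>M'$. Let $\Omega'\in\mathcal H$ be the event that $\Omega$ occurs and all windows $k<\tau$ are regular.

**Lemma 4.2.** *We have $\mathbb P[\Omega\setminus\Omega']=o(1)$, and $k_T<\tau$ on $\Omega'$. Moreover $\mathbb E[B;\Omega']\le CM'$, and $\beta I_{\Omega'}\to0$ in probability as $n\to\infty$.*

*Proof.* Condition on $\mathcal F_k$, with $k<\tau$. The number of individuals with no potential event in $(k,k+2]$ is binomial with mean $2c_0N_k$. Each gives an empty segment in window $k$, and an empty segment with an old root in window $k+1$. So (R1) and $G_{k+1}$ fail with probability at most $e^{-cN_k}$.

Both $N_k$ and $\{k<\tau\}$ are measurable for $\mathcal F_k$ and for $\mathcal H$. Markov's inequality therefore gives
$$\mathbb P[k<\tau,\ \text{(R3) fails}]\le\mathbb E[N_k^me^{-cN_k};k<\tau].$$

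For a centred sum of $N$ i.i.d. square integrable terms, the square divided by $N$ is uniformly integrable. A deviation of order $N$ thus has probability $o(1/N)$, and (R2) fails with probability $o(1/N_k)$. Also $\mathbb E[b_k\mid\mathcal F_k]\le C/N_k$, and for $\eta>0$,
$$\mathbb P[\beta_k>\eta\mid\mathcal F_k]\le N_k\mathbb P[\bar Z>\eta N_k]=o(1/N_k).$$
Sum these bounds over $k<\tau$, using $\sum_{k<\tau}1/N_k\le M'$.

Finally suppose that $\tau\le k_T$ on $\Omega'$. Then $N_\tau\ge n$, and regularity gives $\sum_{l\le\tau}1/N_l\le C_0\int_0^\tau dt/N(t)+1/n\le M'$. This contradicts the definition of $\tau$. ∎

## 5. Switching

In this section and the next we work on $\Omega'$ with $n$ large. We write $\mathbf P$ and $\mathbf E$ for probability and expectation given $\mathcal H$. For a list $\mathbf f=(f_1,\dots,f_r)$ of distinct segments of one window, with $r\le m$, put $V(\mathbf f)=\prod_iV(f_i)$.

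The next lemma is the centre of the proof. It says that lineages cannot favour particular individuals, and that they have a chance to forget their positions at every step.

**Lemma 5.1.** *Let $\mathbf f$ be such a list in window $k$, where $1\le k\le k_T$.*

*(a) For every list $\mathbf x$ of individuals, $\mathbf P[\sigma_k(\mathbf f)=\mathbf x]\le CV(\mathbf f)N_k^{-r}$.*

*(b) The law of $\sigma_k(\mathbf f)$ is at least $c/V(\mathbf f)$ times the uniform law on lists of $r$ distinct old individuals.*

*Proof.* Suppose that a matching $\sigma$ gives an old root to an empty segment $f'$. Let $\sigma'$ be obtained by exchanging the roots of $f'$ and another segment $f$.

While the root of $f$ is alive, the age structure is the same under $\sigma$ and $\sigma'$. Afterwards it differs in at most one individual's age. By Assumption 2.2, each event of the root of $f$ has its rate multiplied by at least $1/K$. By Assumption 2.3, each of the at most $2C_0N_k$ other events has its rate multiplied by at least $(1+K/(c_0N_k))^{-1}$. The total rate increases by at most $(K+1)\bar\lambda$ at any time. Hence
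$$w_k(\sigma')\ge c\,w_k(\sigma)/V(f). \tag{2}$$

Now take $\sigma\in G_k$. There are at least $(cN_k)^r$ lists $\mathbf f'$ of distinct empty segments which have old roots and are disjoint from $\mathbf f$. Exchange the roots of $f_i$ and $f'_i$ for every $i$. By (2), the resulting matching $\sigma'$ has weight at least $c\,w_k(\sigma)/V(\mathbf f)$.

For (a), apply this to all $\sigma\in G_k$ with $\sigma(\mathbf f)=\mathbf x$. Each $\sigma'$ arises at most once, because $\mathbf f'=(\sigma')^{-1}(\mathbf x)$. Summing weights gives
$$(cN_k)^r\,\frac{c}{V(\mathbf f)}\,\mathbf P[\sigma_k(\mathbf f)=\mathbf x,\ G_k]\le1 .$$
Add $\mathbf P[G_k^c]\le CN_k^{-m}$ to obtain (a).

For (b), apply it to all $\sigma\in G_k$. Each $\sigma'$ arises at most $N_k^r$ times, and it gives old roots to all of $\mathbf f$. As $\mathbf P[G_k]\ge1/2$, the roots of $\mathbf f$ are all old with probability at least $c/V(\mathbf f)$. The weight $w_k$ is invariant under permutations of the old individuals, which proves (b). ∎

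Let $\mathbf f_k$ list the distinct segments of window $k$ through which the sampled lineages pass. To obtain $\mathbf f_{k-1}$, apply $\sigma_k$ and take the segments containing the resulting leaves. Lineages which arrive in the same segment *merge in window $k-1$*.

Given $\mathcal H$, the sample is independent of the matchings. By Lemma 4.1, $(\mathbf f_k,\pi(k))$ is therefore a Markov chain as $k$ decreases. The same holds for any subset of the lineages.

**Lemma 5.2.** *For $0\le l<k\le k_T$,*
$$\mathbf E[V(\mathbf f_l)^2\mid\mathbf f_k]\le CV(\mathbf f_k),$$
$$\mathbf P[\text{some pair merges in window }k-1\mid\mathbf f_k]\le CV(\mathbf f_k)b_{k-1},$$
$$\mathbf P[\text{at least two pairs merge in window }k-1\mid\mathbf f_k]\le CV(\mathbf f_k)b_{k-1}\beta .$$
*For a uniform sample taken at an $\mathcal H$-measurable time in $[0,T]$, we have $\mathbf E[V(\mathbf f_l)^2]\le C$, and a merger occurs in window $l$ with probability at most $Cb_l$.*

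*Proof.* Lemma 5.1(a) and (R2) give
$$\mathbf E[V(\mathbf f_{k-1})^2\mid\mathbf f_k]\le CV(\mathbf f_k)\Big(N_k^{-1}\sum_fZ_fV(f)^2\Big)^r\le CV(\mathbf f_k),$$
where $f$ ranges over window $k-1$. By Jensen's inequality, the second moments $y_l=\mathbf E[V(\mathbf f_l)^2\mid\mathbf f_k]$ satisfy $y_{l-1}\le Cy_l^{1/2}$. The first claim follows.

At most $\sum_fZ_f^2$ ordered pairs of leaves share a segment, and at most $\sum_fZ_f^3$ ordered triples do. Lemma 5.1(a) then gives the second claim. It bounds the third probability by $CV(\mathbf f_k)(b_{k-1}\beta+b_{k-1}^2)$, and $b_{k-1}\le C_0\beta$.

A uniform sample obeys the bound in Lemma 5.1(a) with $V=1$, by (R1). The last assertion follows in the same way. ∎

Put $\delta=\min\{1,L^{-1/2}+L\beta\}$.

**Lemma 5.3.** *Let $k+L\le k_T$, and let $\mathbf f,\mathbf f'$ be lists of $r$ distinct segments of window $k+L$. The chains started from them can be coupled so that, except with probability $C(V(\mathbf f)+V(\mathbf f'))\delta$, they agree in window $k+1$ and neither has a merger in windows $k+1,\dots,k+L-1$.*

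*Proof.* Suppose that both chains have $r$ lineages and $V\le\sqrt L$. By Lemma 5.1(b), they can be given the same roots at the next step with probability at least $c/\sqrt L$. Make this attempt whenever possible, and move the chains together once they agree.

Write $v=V(\mathbf f)+V(\mathbf f')$. By Lemma 5.2, a merger occurs with probability at most $CvL\beta$. By the same lemma, the expected number of the $L-1$ steps at which either chain has $V>\sqrt L$ is at most $Cv\sqrt L$. So more than half of the steps are of this kind with probability at most $Cv/\sqrt L$. Finally, $(L-1)/2$ attempts all fail with probability at most $(1-c/\sqrt L)^{(L-1)/2}\le C/\sqrt L$. ∎

## 6. Coalescence

Lineages mix much faster than they merge. We exploit this separation of time scales, as in [20], though our chain is inhomogeneous and its state space grows with $n$.

Let $R_k$ be the proportion of pairs of distinct individuals alive at time $k+L$ whose lineages merge in window $k$. Put $q_k=\mathbf E[R_k]$ for $0\le k\le k_T-L$, and $q_k=0$ otherwise. Define an $\mathcal H$-measurable clock by
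$$\hat\Theta(l)=\sum_{k\ge l}q_k .$$

**Lemma 6.1.** *Let $k+L\le k_T$. For a pair $\mathbf f$ of distinct segments of window $k+L$, let $h_k(\mathbf f)$ be the probability that their lineages merge in window $k$. Then*
$$q_k\le Cb_k,\qquad |h_k(\mathbf f)-q_k|\le CV(\mathbf f)\,b_k\,\delta^{1/2}.$$

*Proof.* The first bound is in Lemma 5.2. For the second, couple $\mathbf f$ with another pair $\mathbf f'$ by Lemma 5.3. Lemma 5.2 and the Cauchy–Schwarz inequality give
$$|h_k(\mathbf f)-h_k(\mathbf f')|\le Cb_k\,\mathbf E[V(\mathbf f_{k+1})+V(\mathbf f'_{k+1});\text{ coupling fails}]\le Cb_k\big(V(\mathbf f)+V(\mathbf f')\big)\delta^{1/2}.$$
Average over uniform $\mathbf f'$. The average of $h_k$ is $q_k$, and the average of $V$ is bounded. ∎

**Proposition 6.2.** *For $\mathcal H$-measurable integers $k_T\ge l_1\ge\dots\ge l_p\ge0$,*
$$\big|\mathbf P[\pi(l_i)=\gamma_i\ \forall i]-\mathbf P[\mathcal K(\hat\Theta(l_i))=\gamma_i\ \forall i]\big|\le C(B\delta^{1/2}+L\beta).$$

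*Proof.* Let $Q$ be the generator of $\mathcal K$. Fix $l'\le l\le k_T$, an event $A$ determined by $(\pi(k))_{k\ge l}$, and a function $\varphi$ on partitions with $|\varphi|\le1$. We claim that
$$\big|\mathbf E[\varphi(\pi(l'));A]-\mathbf E[e^{(\hat\Theta(l')-\hat\Theta(l))Q}\varphi(\pi(l));A]\big|\le C(B\delta^{1/2}+L\beta). \tag{3}$$
The proposition follows by applying (3) repeatedly, since $\hat\Theta(k_T)=0$ and $\pi(k_T)$ consists of singletons except with probability $C\beta$.

Put $\varphi_k=e^{(\hat\Theta(l')-\hat\Theta(k))Q}\varphi$. Then $|\varphi_k|\le1$ and $\varphi_{k+1}=\varphi_k+q_kQ\varphi_k+O(b_k\beta)$. By telescoping, it suffices to bound the sum over $l'\le k<l$ of
$$\mathbf E\big[\varphi_k(\pi(k))-\varphi_k(\pi(k+1))-q_kQ\varphi_k(\pi(k+1));A\big]. \tag{4}$$
Each term is $O(b_k)$, so the indices $k>l-L$ contribute $O(L\beta)$.

Now let $k\le l-L$. Let $D$ be the event that some pair merges in window $k$, and that either another pair merges there or $\pi(k+1)\ne\pi(k+L)$. Lemma 5.2 and the Cauchy–Schwarz inequality give
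$$\mathbf P[D]\le Cb_k\beta+Cb_k\mathbf E[V(\mathbf f_{k+1});\pi(k+1)\ne\pi(k+L)]\le Cb_k\delta^{1/2}.$$
Outside $D$,
$$\varphi_k(\pi(k))-\varphi_k(\pi(k+1))=\sum_{J}I\{J\text{ merges in window }k\}\big(\varphi_k(\pi(k+L)^J)-\varphi_k(\pi(k+L))\big).$$
Here $J$ ranges over pairs of blocks of $\pi(k+L)$, and $\gamma^J$ denotes $\gamma$ with that pair merged.

Condition on the chain at times $k+L$ and later, which determines $A$. By Lemma 6.1, the conditional mean of the sum is $q_kQ\varphi_k(\pi(k+L))$, up to an error $CV(\mathbf f_{k+L})b_k\delta^{1/2}$. Replacing $\pi(k+L)$ by $\pi(k+1)$ costs at most $Cb_k\delta$ in expectation. So (4) is $O(b_k\delta^{1/2})$, and summing proves (3). ∎

## 7. The clock

It remains to compare $\hat\Theta$ with $\Theta$. We begin with a form of the weak ergodic theorem of demography. The argument is a standard Doeblin contraction (compare [21]).

**Lemma 7.1.** *There is $\rho\in(0,1)$ such that, for every realisation and all $s\le t\le T$:*

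*(a) $\sup_au_s^t(a)\le C\inf_au_s^t(a)$, and consequently $\chi^t(s)\le C/N(s)$;*

*(b) $|\chi^T(s)-\chi^t(s)|\le C\rho^{t-s}/N(s)$.*

*Also, for any $t$, the function $(s,a)\mapsto u_s^t(a)$ on $[t-L,t]\times[0,1]$ takes values in $[1/C_L,C_L]$ and is $C_L$-Lipschitz, with $C_L$ deterministic.*

*Proof.* Let $P_{s,t}$ be the mean semigroup for the frozen rates, so that $u_s^t=P_{s,t}1$. Write $\lambda^+=\sum_ej\lambda_e$, $\lambda^-=\sum_ed\lambda_e$ and $a_h=\min\{a+h,1\}$. With $E(r)=\exp(-\int_s^r\lambda^-(r',a_{r'-s})\,dr')$,
$$P_{s,t}\varphi(a)=E(t)\varphi(a_{t-s})+\int_s^tE(r)\lambda^+(r,a_{r-s})P_{r,t}\varphi(0)\,dr. \tag{5}$$
For $\varphi\ge0$, equation (5) and Assumption 2.2 give
$$e^{-\bar\lambda}\varphi(1)\le P_{s,s+1}\varphi(a)\le Ke^{\bar\lambda}P_{s,s+1}\varphi(1).$$
Also $P_{s,s+1}1\le C$. So, for every $a$, the measure $P_{s,s+2}(a,\cdot)$ lies between $c$ and $C$ times the measure $P_{s+1,s+2}(1,\cdot)$. This proves (a) for $t-s\ge2$, and (a) is immediate from (5) otherwise.

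For positive $\varphi,\psi$, the ratio $P_{s,s+2}\varphi(a)/P_{s,s+2}\psi(a)$ is an average of $\varphi/\psi$. The averaging measures have a common component of mass at least $c/C$, so the oscillation of the ratio contracts by a fixed factor. Start from $\varphi=u_t^T$ and $\psi=1$ at time $t$. We find that $u_s^T/u_s^t$ is constant in $a$ up to a factor $1+C\rho^{t-s}$. As (1) is unchanged by rescaling $u$, this proves (b).

The bounds on $u$ follow from (5). For $a\le a'$, so does
$$|u_s^t(a')-u_s^t(a)|\le C_L\int_0^1\big(g(a'_h)-g(a_h)\big)\,dh\le C_L(a'-a),$$
after enlarging $C_L$. Finally, (5) shows that along an individual's life,
$$\frac d{ds}u_s^t(a_x(s))=-\sum_e\lambda_e(s,a_x(s))\,\Delta_eu_s^t(a_x(s)),\qquad \Delta_eu(a):=ju(0)-du(a). \tag{6}$$
This derivative is bounded, which gives the Lipschitz property in $s$. ∎

The next result is a law of large numbers for pairs. The reproductive value depends on the future, so we need an estimate which is uniform over test functions. Put $\chi_k=\int_k^{k+1}\chi^{k+L}(s)\,ds$, and let $A_k$ be the event that windows $k,\dots,k+L-1$ are regular.

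**Lemma 7.2.** *On $\{k<\tau\}$, we have $\mathbb E\big[|R_k-\chi_k|;A_k\mid\mathcal F_k\big]=o(1/N_k)$.*

*Proof.* Write $t=k+L$ and $u=u^t$. Let $\mathcal R(s)$ be the set of ordered pairs alive at time $s$ whose lines separated at an event in window $k$. Define
$$Y_1(s)=\sum_xu_s(a_x(s)),\qquad Y_2(s)=\sum_{(x,y)\in\mathcal R(s)}u_s(a_x(s))\,u_s(a_y(s)).$$
Then $Y_1(t)=N(t)$, $Y_2(k)=0$ and $Y_2(t)=R_kN(t)(N(t)-1)$.

Let $\tilde{\mathcal E}$ be the counting measure of events $(s,x,e)$ minus its compensator. Let $U(s)$ be the numerator of $\chi^t(s)$ in (1). Using (6) between events, we obtain the pathwise identities
$$Y_1(s')-Y_1(k)=\int_{(k,s']}\Delta_eu_s(a_x)\,d\tilde{\mathcal E},$$
$$Y_2(t)-\int_k^{k+1}U(s)\,ds=\int_{(k,t]}\Big(I\{s\le k+1\}\Gamma_eu_s(a_x)+2\Delta_eu_s(a_x)\sum_{y:(x,y)\in\mathcal R(s-)}u_s(a_y)\Big)d\tilde{\mathcal E}.$$

Let $\mathcal U$ be the set of $C_L$-Lipschitz functions from $[k,t]\times[0,1]$ to $[0,C_L]$. It contains $u$ and is compact in the uniform norm. Replace $u$ in either integrand by a deterministic $v\in\mathcal U$, and call the result $H^v$. This is predictable. With a new constant $C_L$,
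$$|H^v|\le C_LF,\qquad|H^v-H^{v'}|\le C_L\|v-v'\|F,\qquad F=(1+j)\big(j+\bar Z_x(s-)\big).$$
Here $\bar Z_x(s)$ is the size of the dominating family of the ancestor of $x$ at time $k$.

Let $D(z)$ be the expected sum of $FI\{F>z\}$ over the potential events of one dominating family during time $L$. Assumption 2.1 gives $D(0)<\infty$, so $D(z)\to0$ as $z\to\infty$.

Split the integral of $H^v$ according to whether $F\le z$. Doob's inequality bounds the conditional mean of the supremum of the first part by $C_L(zN_kD(0))^{1/2}$. The second part contributes at most $C_LN_kD(z)$. Cover $\mathcal U$ by $J(\eta)$ balls of radius $\eta$. Then
$$\mathbb E\Big[\sup_{v\in\mathcal U,\,s'\le t}\Big|\int_{(k,s']}H^v\,d\tilde{\mathcal E}\Big|\ \Big|\ \mathcal F_k\Big]\le C_L\Big(J(\eta)\big((zN_k)^{1/2}+N_kD(z)\big)+\eta N_k\Big).$$
Choosing $\eta$ small and then $z$ large shows that this is $o(N_k)$.

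On $A_k$, both $N(s)$ and $Y_1(s)$ are comparable to $N_k$ throughout $[k,t]$, and $U(s)\le C_LN_k$. Since $\chi_k=\int_k^{k+1}U(s)Y_1(s)^{-2}ds$, on $A_k$ we have
$$|R_k-\chi_k|\le\frac{C_L}{N_k^2}\Big(\Big|Y_2(t)-\int_k^{k+1}U(s)\,ds\Big|+\sup_s|Y_1(s)-Y_1(t)|+1\Big).$$
The lemma follows. ∎

**Lemma 7.3.** $\ \mathbb E\big[\sup_{s\in[0,T]}|\Theta(s)-\hat\Theta(\lfloor s\rfloor)|;\Omega'\big]\le CM'\rho^L+o(1)$.

*Proof.* By Lemma 7.1, on $\Omega'$ we have, uniformly in $s$,
$$\Big|\Theta(s)-\sum_{k=\lfloor s\rfloor}^{k_T-L}\chi_k\Big|\le CM'\rho^L+CL/n .$$

Given $\mathcal H$, the variable $\chi_k$ is bounded by $C/N_k$ and depends only on $\sigma_k,\dots,\sigma_{k+L-1}$. So the $\chi_k$ in each residue class modulo $L$ are independent. By Doob's inequality, the maximal partial sum of $\chi_k-\mathbf E\chi_k$ has conditional second moment at most $CL^2\sum_kN_k^{-2}\le CL^2M'/n$.

Finally, Lemma 7.2 gives
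$$\mathbb E\Big[\sum_{k\le k_T-L}|q_k-\mathbf E\chi_k|;\Omega'\Big]\le\sum_k\mathbb E\big[|R_k-\chi_k|;A_k,\ k<\tau\big]=o(1). \qquad∎$$

*Proof of Theorem 3.2.* Work on $\Omega'$. By Lemma 5.2, $\pi(t_i)=\pi(\lfloor t_i\rfloor)$ except with conditional probability $C\beta$. Apply Proposition 6.2 with $l_i=\lfloor t_i\rfloor$. Since $\mathcal K$ has bounded jump rates, Lemma 7.3 lets us replace $\hat\Theta(l_i)$ by $\Theta(t_i)$.

By Lemma 4.2, the expected difference on $\Omega$ between the two probabilities given $\mathcal H$ is at most
$$CM'(L^{-1/4}+\rho^L)+o(1).$$
The same bound holds given $\mathcal C\subset\mathcal H$. Let $n\to\infty$ and then $L\to\infty$. ∎

## 8. The founder

We first record what is needed about the intrinsic process.

**Lemma 8.1.** *The limits $W_x(s)$ exist in probability and sum to $W$ over the individuals alive at time $s$. Moreover $\max_xW_x(s)\to0$ in probability as $s\to\infty$.*

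*Proof.* Each child $y$ of $x$ born at a time $t_y>s$ starts an independent copy of the process, with limit $W^y$. Birth rates are bounded, so $\mathbb E\sum_ye^{-\alpha t_y}<\infty$. Theorem 3.1 and dominated convergence give $W_x(s)=\sum_ye^{-\alpha t_y}W^y$. These limits sum to $W$ because finitely many individuals are alive at time $s$.

Including all potential children shows that, given $\mathcal F_s$, the variable $e^{\alpha s}W_x(s)$ is stochastically bounded by a fixed integrable variable $Y$. Hence
$$\mathbb P[\max_xW_x(s)>\eta]\le Ce^{\alpha s}\,\mathbb P[Y>\eta e^{\alpha s}]\to0. \qquad∎$$

*Proof of Theorem 3.3.* Fix $L$ and restart model $\kappa$ at $S=\zeta_\kappa-L$. The resulting $\mathcal H$ contains the whole genealogy before $S$. By Assumption 2.5 we can choose $n=n_\kappa\to\infty$ and a large $M$ such that, for large $\kappa$, survival implies $\Omega'$ outside an event of arbitrarily small probability.

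The proof of Theorem 3.2 shows that, given $\mathcal H$, the partitions at the times $t_i$ and $\zeta_\kappa$ are approximately those of $\mathcal K$ on the clock $\hat\Theta$.

Condition further on the chain from time $\zeta_\kappa$ onwards, and suppose that $r$ lineages remain. By Lemma 5.3, we can couple them with a uniform sample of $r$ individuals at time $\zeta_\kappa$, so that both have the same ancestry before $S$. By Lemma 5.2, the mean probability of failure is at most $C\delta$.

Let $\Phi_t$ be the probability, given the intrinsic process, that a uniform sample of $r$ individuals at time $t$ has prescribed partitions at the times $s_j$. Up to $O(1/N_\infty(t))$, this is a polynomial in the descendant fractions of the individuals alive at time $\max_js_j$. By Lemma 8.1, on $\{W>0\}$ it converges in probability to the corresponding conditional probability $\Phi_\infty$ for the first $r$ lines of $\pi_\infty$.

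The two populations agree up to $\zeta_\kappa$ with high probability. So the analogous probabilities for model $\kappa$, at times $\zeta_\kappa$ and $S$, are both $\Phi_\infty+o(1)$ in probability on survival. The one at time $S$ is $\mathcal H$-measurable. Hence, given $\mathcal H$ and the later chain, the $r$ lineages have the prescribed partitions with probability $\Phi_\infty$, up to a mean error $C\delta+o(1)$.

Multiply this by the probability of the later partitions, replace $\hat\Theta$ by $\Theta_\kappa$ using Lemma 7.3, and take expectations. Letting $\kappa\to\infty$, then $L\to\infty$, then $M\to\infty$ proves the main assertion.

Part 2 and the sufficiency in part 1 follow at once. For necessity, suppose that $\pi_\kappa\to\pi_\infty$. Individuals $1$ and $2$ are grouped in $\mathcal K(\theta_\kappa)$ with probability $\mathbb E[1-e^{-\theta_\kappa}]$. So, conditionally on survival and for every $s$,
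$$\limsup_{\kappa\to\infty}\mathbb E[1-e^{-\theta_\kappa}]\le\mathbb E\sum_x\big(W_x(s)/W\big)^2 .$$
The right side tends to zero as $s\to\infty$, by Lemma 8.1. ∎

*Proof of Corollary 3.4.* Drive model $\kappa$ and the intrinsic process by the same potential events and marks. On a bounded time interval the founder's dominating family is finite, so the two agree with probability tending to one. This gives Assumption 2.4.

By Lemma 7.1(a) and Theorem 3.1, there is an integer $L$ such that, under the intrinsic rates, an individual of any age has on average at least $4$ descendants after time $L$. For $x$ alive at time $k$, let $Y_x$ be its number of descendants at time $k+L$ under these rates. Reset $Y_x$ to zero if some potential event in that family has a mark within $\eta$ of its threshold $\lambda_e^\infty/\bar\lambda_e$.

Given $\mathcal F_k$, the $Y_x$ are independent and nonnegative, with bounded second moments. For small $\eta$ their means are at least $3$. So $\sum_xY_x\ge2N_\kappa(k)$, except with probability $e^{-cN_\kappa(k)}$.

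Choose $\epsilon>0$ with $\omega(\epsilon)<\eta$. If $N_\kappa\le\epsilon\kappa$ throughout $[k,k+L]$, then $N_\kappa(k+L)\ge\sum_xY_x$. Furthermore, from any stopping time, a fixed fraction of the individuals have no potential event for time $L$, except with probability exponentially small in their number. Apply this at time $k$, and at the first time from $k$ onwards that $N_\kappa$ exceeds $\epsilon\kappa$. We obtain $c_1>0$ such that
$$N_\kappa(k+L)\ge\min\{2N_\kappa(k),c_1\kappa\},\qquad\min_{[k,k+L]}N_\kappa\ge c_1N_\kappa(k),$$
except with conditional probability $Ce^{-c\min\{N_\kappa(k),\kappa\}}$.

Iterate this for $O(\kappa)$ steps, starting from an integer time $s$ with $N_\kappa(s)\ge n$. Except with probability $Ce^{-cn}+o(1)$,
$$\min_{[s,T_\kappa]}N_\kappa\ge c_1n,\qquad\int_s^{T_\kappa}\frac{dt}{N_\kappa(t)}\le\frac Cn+\frac{CT_\kappa}\kappa .$$
Since $N_\infty(s)\to\infty$ in probability on survival, Assumption 2.5 follows. If $T_\kappa/\kappa\to0$, the same bound and Lemma 7.1(a) give $\theta_\kappa\to0$. ∎
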